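\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Two non-existence theorems for skew-symmetric torsion]{Short proofs
of two non-existence theorems for connections with skew-symmetric torsion
on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract} Fino and Grantcharov proved that a 2-step
nilmanifold with a non-abelian invariant hypercomplex structure carries no
HKT metric. We deduce this from one instance of the vanishing of the
Nijenhuis tensor and one integration by parts. We also give direct proofs
of their results on the instability of HKT metrics under deformation and on
complex structures of the Iwasawa manifold with no Bismut Ricci-flat metric.

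\section{Introduction}

The Bismut connection of a Hermitian manifold $(M,J,g)$ with K\"ahler form
$F=g(J\cdot,\cdot)$ is the unique connection which preserves $g$ and $J$ and
has totally skew-symmetric torsion \cite{Bi,Ga}. Its torsion $T$ is given by
\begin{equation}\label{torsion}
g(T(A,B),C)=dF(JA,JB,JC).
\end{equation}
Reductions of its holonomy to $Sp(n)$ and $SU(n)$ arise in supersymmetric
$\sigma$-models and in string theory \cite{HP,St}. Fino and Grantcharov
\cite{FG} showed that neither reduction is always possible, even when the
underlying complex geometry allows it.

The first reduction leads to HKT metrics on hypercomplex manifolds, and
Grantcharov and Poon \cite{GP} asked whether these always exist. The main
theorem of \cite{FG}, Theorem 3.1 both there and here, says that they do not
exist on a 2-step nilmanifold whose invariant hypercomplex structure is not
abelian. The proof in \cite{FG} symmetrizes the metric and then quotes a
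theorem of Dotti and Fino \cite{DF} on invariant metrics. That theorem is
proved by showing that the quaternionic span of the commutator ideal is
proper, and then, through several substitutions in the HKT equations, that
it is central. Barberis, Dotti and Verbitsky \cite{BDV} extended the result
to all nilpotency steps. Besides symmetrization, they use the triviality of
the canonical bundle and the Hodge theory of HKT manifolds \cite{V}.
Cohomological proofs for the 8-dimensional examples are given in
\cite{GLV,LW}.

Our proof needs neither an invariant metric, nor the structure theory of
\cite{DF}, nor Hodge theory. Before any metric is chosen, we find three
invariant vector fields $X,Y,W$ such that $\int_M dF_J(X,Y,W)\,\mu<0$ for
\emph{every} hyper-Hermitian metric. For an HKT metric the integrand
vanishes by type. The new point is the choice of these fields, made in
Lemma \ref{choice}. The other ingredients are known. The integration by
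parts is the one behind the symmetrization of \cite{Bel,FG}, and the
instance of the Nijenhuis identity that we use appears in \cite{DF}. Testing
a closed 2-form on a commutator and a central element is familiar from
symplectic nilmanifolds \cite{BG,EFV}.

As for $SU(n)$, it was conjectured in \cite{GIP} that a compact complex
manifold with $c_1=0$ always has a Hermitian metric whose Bismut connection
has restricted holonomy in $SU(n)$. The counter-examples of \cite{FG} are
deformations of the Iwasawa manifold. Here we only shorten the argument, by
combining the integration of \cite[Section 4]{FG} with the easy half of
Michelsohn's criterion for balanced metrics \cite{Mic}. This removes the
symmetrization and the description of the invariant metrics.

Section 2 contains the integral formula. In Section 3 we prove the main
theorem and deduce that the existence of HKT metrics is unstable under
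deformation. Section 4, which is independent of the rest, treats $SU(n)$.

\section{An integral formula on compact quotients of nilpotent Lie groups}

Let $M=\Gamma\backslash G$ be a compact quotient of a simply-connected
nilpotent Lie group by a discrete subgroup. Left-invariant tensors descend
to $M$. In particular we regard the elements of the complexified Lie algebra
$\g_\C$ as vector fields on $M$, and we fix a left-invariant volume form
$\mu$. All tensors are extended complex-multilinearly.

\begin{lemm}\label{stokes}
Let $X,Y,W\in\g_\C$ satisfy $[X,W]=[Y,W]=0$. Then for every 2-form $F$ on
$M$, invariant or not,
$$\int_M dF(X,Y,W)\,\mu=-\int_M F([X,Y],W)\,\mu .$$
\end{lemm}

\begin{proof}
We have
$$dF(X,Y,W)=XF(Y,W)+YF(W,X)+WF(X,Y)-F([X,Y],W).$$
For $A\in\g_\C$, nilpotency gives
$\mathcal L_A\mu=-({\rm tr}\,{\rm ad}_A)\mu=0$, so
$(Af)\mu=d(f\,i_A\mu)$ for every function $f$. Hence the first three terms
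integrate to zero.
\end{proof}

\section{Hypercomplex nilmanifolds without HKT metrics}

A hypercomplex structure consists of integrable complex structures $I,J,K$
with $IJ=-JI=K$. A metric $g$ is hyper-Hermitian if it is Hermitian for all
three, and we then write $F_L=g(L\cdot,\cdot)$ for $L=I,J,K$. It is HKT if
the three Bismut connections coincide. By (\ref{torsion}) this means that
\begin{equation}\label{hkt}
dF_I(I\cdot,I\cdot,I\cdot)=dF_J(J\cdot,J\cdot,J\cdot)
=dF_K(K\cdot,K\cdot,K\cdot).
\end{equation}
An invariant hypercomplex structure is abelian if $[LA,LB]=[A,B]$ for all
$A,B\in\g$ and $L=I,J,K$.

Let $\h\subset\g_\C$ be the $i$-eigenspace of $I$, which is a subalgebra
because $I$ is integrable. The real part of $[A-iIA,B-iIB]$ is
$[A,B]-[IA,IB]$, so $[\h,\h]=0$ exactly when $I$ satisfies the abelian
condition. Since $J$ and $K$ anticommute with $I$, they interchange $\h$ and
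$\overline\h$. In particular $J\overline Z\in\h$ whenever $Z\in\h$.

\begin{lemm}\label{choice}
If $\g$ is 2-step nilpotent and $[\h,\h]\neq0$, then there are $X,Y\in\h$
such that $Z=[X,Y]$ is non-zero and $J\overline Z$ commutes with $\h$.
\end{lemm}

\begin{proof}
Take any non-zero bracket $Z_0$ of two elements of $\h$ and put
$X=J\overline{Z_0}\in\h$. If $X$ commutes with $\h$, then $Z_0$ is the
required bracket. Otherwise choose $Y\in\h$ with $Z=[X,Y]\neq0$. In the
integrability condition
$$[JA,JB]-[A,B]=J[JA,B]+J[A,JB]$$
take $A=\overline{Z_0}$ and $B=Y$. As $A$ is a bracket, it is central, and
what remains is $[X,JY]=JZ$. Thus $JZ$ is a bracket too. So it is central,
and so is its conjugate $J\overline Z$.
\end{proof}

\begin{teo}\label{main}
Let $M=\Gamma\backslash G$ be a compact quotient of a 2-step nilpotent Lie
group with a left-invariant hypercomplex structure. Then $M$ has a
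compatible HKT metric, invariant or not, if and only if the structure is
abelian.
\end{teo}

\begin{proof}
Suppose the structure is not abelian. After a cyclic permutation of $I,J,K$
we have $[\h,\h]\neq0$. Take $X,Y,Z$ from Lemma \ref{choice} and put
$W=J\overline Z\in\h$. For any hyper-Hermitian metric $g$ we have
$F_J(Z,W)=g(Z,\overline Z)>0$, so Lemma \ref{stokes} gives
$$\int_M dF_J(X,Y,W)\,\mu=-\int_M g(Z,\overline Z)\,\mu<0 .$$
If $g$ were HKT, then (\ref{hkt}) evaluated on $JX,JY,JW$ would give
$$dF_J(X,Y,W)=-dF_I(KX,KY,KW)=0,$$
since $KX,KY,KW$ have type $(0,1)$ for $I$ and $dF_I$ has no $(0,3)$-part.
This is a contradiction.

The converse is the following observation from \cite{DF}. If the structure
is abelian and $g$ is any invariant hyper-Hermitian metric, then for
$A,B,C\in\g$
$$dF_L(LA,LB,LC)=-\sum_{\rm cyclic}g([LA,LB],C)
=-\sum_{\rm cyclic}g([A,B],C),$$
which does not depend on $L$.
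\end{proof}

We now apply the theorem to the family of \cite{FG}. Let $(a,b,c)$ run over
the cyclic permutations of $(2,3,4)$, and let $\g$ have a basis
$f_1,\dots,f_8$ with non-zero brackets
$$[f_1,f_a]=-f_{a+4},\qquad [f_b,f_c]=f_{a+4}.$$
The structure constants are integers, so the corresponding group has a
compact quotient $M$ \cite{Mal}. For $t\neq0,1$ put
$$e_1=\tfrac{t}{1-t}f_1,\qquad e_a=f_a,\qquad
e_k=\tfrac1{1-t}f_k\quad(5\le k\le8),$$
so that $[e_1,e_a]=-te_{a+4}$ and $[e_b,e_c]=(1-t)e_{a+4}$. Identify both
$(e_1,\dots,e_4)$ and $(e_5,\dots,e_8)$ with the basis
$(1,{\bf i},{\bf j},{\bf k})$ of the quaternions, and let $I_t,J_t,K_t$ be
left multiplication by ${\bf i},{\bf j},{\bf k}$.

The $i$-eigenspace of $I_t$ is spanned by $e_1-ie_2$, $e_3-ie_4$ and the
central elements $e_5-ie_6$, $e_7-ie_8$, and
$$[e_1-ie_2,\,e_3-ie_4]=(1-2t)(e_7-ie_8).$$
Hence $I_t$ is integrable, and it is abelian exactly for $t=1/2$. The same
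holds for $J_t$ and $K_t$, because the simultaneous cyclic permutation of
$(e_2,e_3,e_4)$ and $(e_6,e_7,e_8)$ is an automorphism of $\g$ which
permutes the three structures cyclically. Theorem \ref{main} now gives:

\begin{teo}
In the smooth family $(M,I_t,J_t,K_t)$, an HKT metric exists if and only if
$t=1/2$. Thus arbitrarily small hypercomplex deformations of a compact HKT
manifold may have no HKT metric.
\end{teo}

\begin{remark}
On a 2-step nilpotent Lie algebra, $J$ need not map $[\g,\g]$ into the
center; see \cite[Section 4]{ABB} for hypercomplex examples. This is why
Lemma \ref{choice} allows a second choice of bracket. That lemma is the only
place where the 2-step hypothesis is used. We do not reprove the extension
to higher step in \cite{BDV}.
\end{remark}

\section{Complex nilmanifolds without Bismut Ricci-flat metrics}

Let $(M,J,g)$ be a Hermitian manifold of complex dimension $n\geq2$ with
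Bismut connection $\nabla$. We call $g$ Bismut Ricci-flat if the Ricci form
of $\nabla$ vanishes. Equivalently, $\nabla$ is flat on the canonical
bundle, that is, its restricted holonomy lies in $SU(n)$.

Let $Z_1,\dots,Z_n$ be a local unitary frame of $T^{1,0}M$. The Lee form is
the real 1-form $\theta=-i\sum_a dF(\cdot,Z_a,\overline Z_a)$, and it
satisfies $dF^{n-1}=\theta\wedge F^{n-1}$. For a real 1-form $\xi$ we put
$J\xi=-\xi\circ J$, so that
\begin{equation}\label{pos}
\xi\wedge J\xi\wedge F^{n-1}=\tfrac1n|\xi|^2F^n .
\end{equation}
The next statement is an explicit form of \cite[Theorem 4.1]{FG}. The
equation in it goes back to Strominger \cite{St}.

\begin{teo}\label{balanced}
Let $M$ be compact, with a nowhere vanishing holomorphic $(n,0)$-form
$\sigma$. Then $g$ is Bismut Ricci-flat if and only if
$d(|\sigma|F^{n-1})=0$. In that case $g$ is conformally balanced.
\end{teo}

\begin{proof}
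Put $\Phi=|\sigma|F^{n-1}$ and $\tau=\theta+d\log|\sigma|$, so that
$d\Phi=\tau\wedge\Phi$. For $V$ of type $(0,1)$ and $Z$ of type $(1,0)$, the
definition of torsion gives
$$\nabla_VZ=[V,Z]^{1,0}+T(V,Z)^{1,0}.$$
The first term is $\overline\partial_VZ$. By (\ref{torsion}), the second is
an endomorphism of $T^{1,0}M$ with trace
$\sum_a g(T(V,Z_a),\overline Z_a)=\theta(V)$. Hence
$\nabla_V\sigma=-\theta(V)\sigma$, and the unit section $u=\sigma/|\sigma|$
satisfies $\nabla_Vu=-\tau(V)u$. The connection form of a unit section is
purely imaginary, so $\nabla u=iJ\tau\otimes u$. Therefore $g$ is Bismut
Ricci-flat exactly when $dJ\tau=0$.

If $dJ\tau=0$, then Stokes' theorem and (\ref{pos}) give
$$0=\int_Md(J\tau\wedge\Phi)=\int_M\tau\wedge J\tau\wedge\Phi
=\tfrac1n\int_M|\tau|^2|\sigma|F^n,$$
so $\tau=0$ and $d\Phi=0$. Conversely, if $d\Phi=\tau\wedge\Phi=0$, then
$\tau=0$ by (\ref{pos}). Finally, $d\Phi=0$ says that
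$|\sigma|^{1/(n-1)}g$ is balanced.
\end{proof}

Now let $M$ be the Iwasawa manifold, and write $f^{jk}$ for
$f^j\wedge f^k$. There is an invariant coframe on $M$ with $f^1,\dots,f^4$
closed, $df^5=f^{13}-f^{24}$ and $df^6=f^{14}+f^{23}$. For real $s,t$ with
$t\neq0$, put $r=\sqrt{t^2+2s^2}$ and
$$\begin{array}{lll}
e^1=f^1,\quad& e^2=(tf^2+2sf^3)/r,\quad& e^3=(tf^3-sf^2)/r,\\
e^4=f^4,& e^5=rf^5,& e^6=tf^6 .
\end{array}$$
Then $e^1,\dots,e^4$ are closed and
$$de^5=s(e^{12}+2e^{34})+t(e^{13}-e^{24}),\qquad de^6=t(e^{14}+e^{23}),$$
which are the structure equations of \cite{FG}. Define $J_{s,t}$ by
declaring $\omega_k=e^{2k-1}+ie^{2k}$, $k=1,2,3$, to be of type $(1,0)$. We
have $d\omega_1=d\omega_2=0$ and
$$d\omega_3=\tfrac{is}2\,\omega_1\wedge\overline\omega_1
+is\,\omega_2\wedge\overline\omega_2+t\,\omega_1\wedge\omega_2 .$$
So $J_{s,t}$ is integrable, and
$\sigma=\omega_1\wedge\omega_2\wedge\omega_3$ is closed, hence holomorphic.
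In particular $c_1(M,J_{s,t})=0$.

\begin{teo}
The manifold $(M,J_{s,t})$ has a Bismut Ricci-flat metric if and only if
$s=0$.
\end{teo}

\begin{proof}
Let $g$ be such a metric. By Theorem \ref{balanced}, $|\sigma|F^2$ is
closed. The form $e^{13}-e^{24}={\rm Re}(\omega_1\wedge\omega_2)$ has no
$(1,1)$-part, so its product with $F^2$ is zero. Stokes' theorem and
(\ref{pos}) then give
$$0=\int_Mde^5\wedge|\sigma|F^2
=\frac s3\int_M\big(|e^1|^2+2|e^3|^2\big)\,|\sigma|F^3,$$
and so $s=0$.

Conversely, let $s=0$ and take $F=e^{12}+e^{34}+e^{56}$. Then $|\sigma|$ is
constant. Moreover $dF^2=2(e^{12}+e^{34})\wedge de^{56}=0$, because the
products of $e^{12}$ and $e^{34}$ with $de^5$ and $de^6$ all vanish. By
Theorem \ref{balanced} this metric is Bismut Ricci-flat.
\end{proof}

\begin{remark}
As in \cite{FG}, the structures with $s\neq0$ disprove the conjecture of
\cite{GIP}. Letting $s\to0$ shows that the existence of a Bismut Ricci-flat
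metric is unstable under deformation. The corresponding instability of
balanced metrics on the Iwasawa manifold is due to Alessandrini and
Bassanelli \cite{AB}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} L. Alessandrini, G. Bassanelli, \emph{Small deformations of a
class of compact non-K\"ahler manifolds}, Proc. Amer. Math. Soc. 109 (1990),
1059--1062.

\bibitem{ABB} A. Andrada, M. L. Barberis, B. Brienza, \emph{Holonomy of the
Obata connection on 2-step hypercomplex nilmanifolds}, arXiv:2508.07889.

\bibitem{BDV} M. L. Barberis, I. G. Dotti, M. Verbitsky, \emph{Canonical
bundles of complex nilmanifolds, with applications to hypercomplex
geometry}, Math. Res. Lett. 16 (2009), 331--347.

\bibitem{Bel} F. A. Belgun, \emph{On the metric structure of non-K\"ahler
complex surfaces}, Math. Ann. 317 (2000), 1--40.

\bibitem{BG} C. Benson, C. S. Gordon, \emph{K\"ahler and symplectic
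structures on nilmanifolds}, Topology 27 (1988), 513--518.

\bibitem{Bi} J.-M. Bismut, \emph{A local index theorem for non-K\"ahler
manifolds}, Math. Ann. 284 (1989), 681--699.

\bibitem{DF} I. G. Dotti, A. Fino, \emph{Hyperk\"ahler torsion structures
invariant by nilpotent Lie groups}, Classical Quantum Gravity 19 (2002),
551--562.

\bibitem{EFV} N. Enrietti, A. Fino, L. Vezzoni, \emph{Tamed symplectic forms
and SKT metrics}, arXiv:1002.3099.

\bibitem{FG} A. Fino, G. Grantcharov, \emph{On some properties of the
manifolds with skew-symmetric torsion and holonomy $SU(n)$ and $Sp(n)$},
arXiv:math/0302358; Adv. Math. 189 (2004), 439--450.

\bibitem{Ga} P. Gauduchon, \emph{Hermitian connections and Dirac operators},
Boll. Un. Mat. Ital. B (7) 11 (1997), suppl., 257--288.

\bibitem{GLV} G. Grantcharov, M. Lejmi, M. Verbitsky, \emph{Existence of HKT
metrics on hypercomplex manifolds of real dimension 8}, arXiv:1409.3280.

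\bibitem{GP} G. Grantcharov, Y. S. Poon, \emph{Geometry of hyper-K\"ahler
connections with torsion}, Comm. Math. Phys. 213 (2000), 19--37.

\bibitem{GIP} J. Gutowski, S. Ivanov, G. Papadopoulos, \emph{Deformations of
generalized calibrations and compact non-K\"ahler manifolds with vanishing
first Chern class}, Asian J. Math. 7 (2003), 39--79.

\bibitem{HP} P. S. Howe, G. Papadopoulos, \emph{Twistor spaces for
hyper-K\"ahler manifolds with torsion}, Phys. Lett. B 379 (1996), 80--86.

\bibitem{LW} M. Lejmi, P. Weber, \emph{Quaternionic Bott--Chern cohomology
and existence of HKT metrics}, arXiv:1605.07117.

\bibitem{Mal} A. I. Malcev, \emph{On a class of homogeneous spaces}, Amer.
Math. Soc. Translation 39 (1951).

\bibitem{Mic} M. L. Michelsohn, \emph{On the existence of special metrics in
complex geometry}, Acta Math. 149 (1982), 261--295.

\bibitem{St} A. Strominger, \emph{Superstrings with torsion}, Nuclear Phys.
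B 274 (1986), 253--284.

\bibitem{V} M. Verbitsky, \emph{Hyperk\"ahler manifolds with torsion,
supersymmetry and Hodge theory}, Asian J. Math. 6 (2002), 679--712.

\end{thebibliography}

\end{document}
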